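# THE FORCE–EXTENSION CURVE OF A THIN SELF-AVOIDING CHAIN TO ALL ORDERS BEYOND HARTREE–FOCK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stretched freely jointed chain in three dimensions, with a repulsive monomer–monomer potential of excluded volume $v$. Hard spheres and Yukawa potentials are allowed, and no diagram is discarded. For thin chains and forces $F$ above a fixed multiple of $v$, we prove that the extension has an expansion to all orders in $u=9v/2\pi F$, with a factorial bound on the remainder. The optimally truncated series is accurate to $e^{-c/u}$. For short range potentials the extension, divided by that of the ideal chain, is $1+u-2u^2+(7\zeta_R(3)+2\ln2-2)u^3+\cdots$, whatever the shape of the potential. The Hartree–Fock approximation gives $1+u$. It is therefore exact to first order and overestimates the extension at second order. For finite range potentials we obtain the corresponding expansion, with its first coefficient in closed form.

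## Introduction and Summary

Self-avoidance makes a flexible polymer easier to stretch than an ideal chain. Bouchiat [1] computed this effect by summing the rainbow diagrams for a zero range potential. For a long chain at low force, his Hartree–Fock (HF) extension per monomer is $F/3+3v/2\pi$, in units of the bond length and of $k_BT$. He left three questions open: the size of the non-planar diagrams, the treatment of finite range potentials, and the apparent insensitivity of the curve to the range.

At the lowest forces a power law is expected [2]. Renormalization group [3] and variational [4] calculations interpolate between this law and the ideal chain, without error bounds. The rigorous theory is mostly on lattices. Ioffe and Velenik [5] describe the stretched phase at each fixed force. Liu and Slade [6] obtain uniform control near the critical point in five or more dimensions. On $\mathbb Z^3$ the walk is known to be sub-ballistic [7, 8], and a recent preprint [9] determines the small force exponent on the planar honeycomb lattice. None of these rigorous results gives the value of the extension in three dimensions.

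The closest earlier theorems are those of Westwater [10], on Borel summability for the continuum Edwards chain of fixed length, and of Bovier, Felder and Fröhlich [11], who control the weakly coupled two-point function by skeleton inequalities. Both concern soft contact interactions. The extension of an infinite chain is instead determined by the *pole* of the propagator, and we also want rigid bonds and hard cores.

For short range potentials we prove that, in the thin chain limit,

$$
\zeta=\frac F3\Big[1+u-2u^2+\big(7\zeta_R(3)+2\ln 2-2\big)u^3+\cdots\Big],\qquad u=\frac{9v}{2\pi F},
$$

where $\zeta_R$ is the Riemann function. The error after $K$ orders is at most $(CKu)^{K+1}$ for $u\le u_0$. A similar statement holds for ranges of order $1/F$. This answers the three questions of [1] in that regime.

The formal series is that of the $n=0$ field theory, and integrals of the same kind are well known there [12, 13]. What is new, to our knowledge, is the proof that it gives the force–extension curve of the actual chain, with this error bound and for this class of potentials.

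Section 1 states the theorem. Section 2 expands the self-energy in skeleton diagrams and bounds them. Section 3 uses rotation invariance to bound the propagator with its exact decay rate, and derives an exact formula for the extension. Section 4 takes the thin chain limit. Section 5 computes the coefficients and compares them with [1].

## 1. A freely jointed chain with a general repulsive potential

### 1.1 The model

The chain starts at $x_0=0$. Its bonds are independent with law $D$, the uniform distribution on the unit sphere. Let $V\ge0$ be a radial potential, possibly infinite, and put

$$U=1-e^{-V},\qquad v=\int U\,d^3x>0 .$$

Set $U_{st}=U(x_t-x_s)$ for $t-s\ge2$, and $U_{st}=0$ for neighbours. With $\mathbf n$ a unit vector, define

$$
B[m,n]=\prod_{m\le s<t\le n}(1-U_{st}),\qquad Z_N(F)=\mathbb E\big[B[0,N]\,e^{F\mathbf n\cdot x_N}\big].
$$

The extension per monomer is $\zeta(F,N)=N^{-1}\partial_F\ln Z_N$. By submultiplicativity, $\lambda(F)=\lim N^{-1}\ln Z_N=\inf N^{-1}\ln Z_N$ exists. It is convex and nondecreasing for $F\ge0$. We write $\zeta(F)=\zeta(F,\infty)=\lambda'(F)$. The ideal chain has extension $\mathcal L=\phi'/\phi$, where $\phi(t)=\sinh t/t$.

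Fix $A\ge1$ and $0<\theta\le1/3$. The pair $(U,F)$ is *admissible* if $0<F\le A$ and there is a radial nonincreasing function $W$ with

$$
U(x)\,e^{4\theta F|x|}\le W(x)\le A,\qquad \int W\le Av. \tag{1}
$$

For suitable $A$ and $\theta$, this covers two standard families:

- Hard spheres and square walls of diameter $d$, with $Fd$ bounded.
- Yukawa potentials $V=\alpha(a/r)e^{-r/a}$, with $\alpha\le1$ and $Fa$ bounded. Take $8\theta Fa\le1$ and $W=\min(2,\alpha(a/r)e^{-r/2a})$.

### 1.2 The main result

Let $u=9v/2\pi F$, and let $\rho$ be the law of $Fx$ when $x$ has density $U/v$. Thus $\rho$ is the shape of the potential on the length scale $1/F$. We write $\delta$ for the unit mass at the origin.

**Theorem.** *There are $u_0,C>0$, depending only on $A$ and $\theta$, and coefficients $c_k(\rho)$, depending only on $\rho$, with the following property. Take a sequence of admissible pairs with $u\le u_0$, and of lengths $N\le\infty$, such that*

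$$v\to0,\qquad u\to u_*,\qquad \rho\to\rho_*\ \text{weakly},\qquad NF^2\to\infty .$$

*Then every limit point $\Phi$ of $\zeta(F,N)/\mathcal L(F)$ satisfies, for all $K\ge1$,*

$$
\Big|\Phi-1-\sum_{k=1}^Kc_k(\rho_*)\,u_*^k\Big|\le(CKu_*)^{K+1}. \tag{2}
$$

*The coefficients are obtained by iterating equation (16) below. The first is*

$$
c_1(\rho)=\int\rho(dx)\int_0^1 2t\,e^{-2t|x|}\,dt. \tag{3}
$$

*In the short range case $\rho_*=\delta$,*

$$
c_1=1,\qquad c_2=-2,\qquad c_3=7\zeta_R(3)+2\ln2-2\approx7.80. \tag{4}
$$

For $u_*>0$, the choice $K=\lfloor1/(eCu_*)\rfloor$ makes the error at most $\exp(-1/eCu_*)$.

Until §4.3 we use only the weaker conditions $F\le2A$, $u\le2u_0$, and (1) with $2\theta$ in place of $4\theta$. They hold for all forces in $(F/2,2F)$ when $(U,F)$ is admissible with $u\le u_0$. We put

$$\eta=v^{2/3},\qquad \varepsilon=u+\eta .$$

Both are small when $u_0$ is small.

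### 1.3 Radial measures and the Yukawa kernel

For a radial measure $\mu$, let $|\mu|_1$ be its total variation, and set

$$
\|\mu\|=\int e^{(1+\theta)F|x|}\,|\mu|(dx),\qquad \langle\mu\rangle=\int\phi(F|x|)\,\mu(dx)=\int e^{F\mathbf n\cdot x}\mu(dx).
$$

Under convolution the norm is submultiplicative and the bracket is multiplicative. Define

$$
Y_F(x)=\frac{e^{-F|x|}}{4\pi|x|},\qquad \kappa_r(x)=\frac{\sinh F(r-|x|)}{4\pi Fr|x|}\,\mathbf 1_{|x|<r},\qquad \mathcal E\mu=\int\kappa_{|y|}\,\mu(dy).
$$

The average of $Y_F(x-y)$ over the sphere $|y|=r$ is $\phi(Fr)Y_F(x)-\kappa_r(x)$. This is Newton's theorem for the Yukawa kernel. Hence

$$
Y_F*\mu=\langle\mu\rangle Y_F-\mathcal E\mu. \tag{5}
$$

For $\mu\ge0$, both $Y_F*\mu$ and $\mathcal E\mu$ therefore lie between $0$ and $\langle\mu\rangle Y_F$. Direct integration, with $\sinh t\le te^t$ for the second relation, gives

$$
\langle\kappa_r\rangle=\frac{r\phi'(Fr)}{2F},\qquad \|\mathcal E\mu\|\le\tfrac16\,\||x|^2\mu\|. \tag{6}
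$$

## 2. A skeleton expansion of the self-energy with a bounded remainder

### 2.1 The Dyson equation

Let $P_n(dx)=\mathbb E[B[0,n];\,x_n\in dx]$ and $G=\sum_{n\ge0}z^nP_n$. Repulsion gives $P_{m+n}\le P_m*P_n$. A dot denotes $z\partial_z$, and $G_{\ge m}$ is the part of $G$ with $n\ge m$.

A *chord* is a pair $st$ with $0\le s<t\le n$. A set of chords is *covering* if every real point of $(0,n)$ lies strictly inside one of them. Its endpoints cut $[0,n]$ into *lines*. A chord is *internal* to the set if it lies within one line.

A *lace* is a minimal covering set. Its $k$ chords $s_lt_l$ satisfy $0=s_1<s_2<t_1\le s_3<t_2\le\cdots$. Its $2k-1$ lines are covered alternately once and twice, and only the once-covered interior lines can be empty.

We use two facts from the lace expansion [14; 15, Ch. 3]. First, as power series in $z$,

$$
G=\delta+J*G,\qquad J=zD+\Pi,\qquad \Pi=\sum_n z^n\,\mathbb E\Big[\sum_{\Gamma\ \rm covering}\ \prod_{st\in\Gamma}(-U_{st});\ x_n\in dx\Big]. \tag{7}
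$$

Second, each covering set contains a canonical lace $L$. The sets with lace $L$ are the unions of $L$ with an arbitrary subset of a family of "compatible" chords. This family includes every chord internal to $L$ and not in $L$.

### 2.2 Skeleton diagrams

Given a covering set $\Gamma$, start from its lace. Add, one at a time, chords of $\Gamma$ that are not internal to the current set, until none is left. The result is the *skeleton* of $\Gamma$.

Skeletons have the following property.

**(P)** No nonempty proper interval of the list of endpoints is closed under the chords.

For a lace, such an interval would contain one chord, hence its overlapping neighbours, hence all chords. The property survives each addition, because the added chord has an older endpoint strictly inside it.

Let $\mathcal C_k$ be the set of pairings of $2k$ ordered points that satisfy (P). The skeletons with $2k$ distinct endpoints are exactly those whose pairing is in $\mathcal C_k$. Indeed, such a pairing is covering, and any chords outside its skeleton would produce a closed interval inside a line. We have $|\mathcal C_k|\le2^kk!$. For $k\ge2$ all these diagrams are non-planar.

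Give a skeleton $S$ the weight $w(S)=\prod_{st\in S}U_{st}\prod_{\rm lines}B$. For $S=\{0n\}$, omit the factor $1-U_{0n}$. Let $\Sigma_k$ be the positive measure obtained by summing $z^n\mathbb E[w(S);x_n\in dx]$ over $n$ and over skeletons with $k$ chords. Let $\Lambda_k$ be the same sum over laces.

**Lemma 1.** *For each power of $z$, $|\Pi|\le\sum_k\Lambda_k$, and*

$$
\Big|\Pi-\sum_{k=1}^K(-1)^k\Sigma_k\Big|\le\Sigma_{K+1}+\sum_{k>K+1}\Lambda_k. \tag{8}
$$

*Proof.* Consider the family of all sets $S\cup\Gamma'$ with $\Gamma'\subset\mathcal A$. Here $\mathcal A$ is disjoint from $S$ and contains all other chords internal to $S$. The family contributes $\prod_S(-U)\prod_{\mathcal A}(1-U)$, whose modulus is at most $w(S)$. The sets with a given lace form such a family, which proves the first bound.

List the non-internal chords of $\mathcal A$ as $p_1,\dots,p_r$, and split the family according to the last $p_i$ present. The sets containing no $p_i$ have skeleton $S$ and contribute $(-1)^{|S|}w(S)$. The others form families of the same kind, with base $S\cup\{p_i\}$.

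Start from the laces and keep splitting while $|S|\le K$. Every base is a skeleton. No base occurs twice, because a base belongs to its own family and different branches are disjoint. Every skeleton with at most $K$ chords occurs, as one sees by following the family that contains it. The unsplit families have as base either a skeleton with $K+1$ chords or a longer lace. ∎

### 2.3 Bounds on the diagrams

In this subsection we assume

$$
z\le2,\qquad G_{\ge2}\le MY_F, \tag{9}
$$

and constants may depend on $M$. Put $[\mu]=\||x|^2\mu\|+\|\dot\mu\|$. A line is *long* if it has at least three bonds, and *short* otherwise. A skeleton is *generic* if its chords have distinct endpoints and all its lines are long.

**Lemma 2.** *For small $\varepsilon$:*

(i) $\|\Lambda_k\|\le C\eta(C\varepsilon)^{k-1}$, $[\Lambda_1]\le C\varepsilon$, *and* $[\Lambda_k]\le(C\varepsilon)^{k-1}$ *for $k\ge2$.*

(ii) *For $k\ge2$, the generic skeletons contribute at most $k!\,(Cu)^k$ to $[\Sigma_k]$, and the others at most $C_k\eta$.*

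*Proof.* **Weights.** Let $x_\ell$ and $y_c$ be the displacements along lines and chords. For a lace, the total displacement $x$ equals $\sum x_\ell$. It also equals $\sum y_c$ minus the sum of $x_\ell$ over the twice-covered lines. Combining these expressions with coefficients $1-\theta$ and $2\theta$ gives

$$
(1+\theta)|x|\le(1-\theta)\sum_\ell|x_\ell|+2\theta\sum_c|y_c|.
$$

The same inequality follows for any skeleton. We may thus replace $U$ by $W$ and multiply each line by $\omega=e^{(1-\theta)F|x|}$.

For $[\,\cdot\,]$ we use $|x|^2\le2k\sum|x_\ell|^2$ and $n=\sum n_\ell$, where $n_\ell$ is the number of bonds of a line. This *marks* one line with the factor $|x_\ell|^2+n_\ell$.

**Lines.** Repulsion gives $G_{\ge3}\le zD*G_{\ge2}$ and $\dot G_{\ge3}\le3z^3D^{*3}*G*G$. The density of $D^{*3}$ is bounded, and $Y_F*Y_F=e^{-F|x|}/8\pi F$. Therefore

$$
G_{\ge3}\le\frac{Ce^{-F|x|}}{1+|x|},\qquad \dot G_{\ge3}\le\frac CF\,e^{-F|x|}. \tag{10}
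$$

A weighted long line has supremum at most $C$ and squared $L^2$ norm at most $C/F$. When marked, it has supremum at most $C/F$. For $k=1$ the line is bounded by $G^\circ=zD*G_{\ge1}$, which satisfies $G^\circ\le CY_F$ and the same estimates.

Put $H=\omega\,(2D+MY_F)$ and $H_0=\delta+H$. These bound a nonempty line and an arbitrary line. We have

$$
\|W*H\|_\infty\le C\eta,\qquad \|W*H_0*H\|_\infty\le C\varepsilon,\qquad \|W*W*H_0*H_0\|_\infty\le Cv. \tag{11}
$$

For the first bound, any ball of radius $r$ has $H$-measure at most $Cr^2$. Write $W$ as a superposition of indicators of balls and apply Hölder's inequality. The second bound follows from the first and from $\|\omega Y_F\|_2^2\le C/F$. The third then follows from $\|W*W\|_\infty\le A^2v$.

**Proof of (i).** Integrate over the last endpoint of the lace. This removes the last chord and the last line, at the cost $\|W*H\|_\infty$. What remains is a lace whose last line is bounded by $H_0*H$. Each further removal costs $C\varepsilon$. This proves the bound on $\|\Lambda_k\|$, and it also covers a short marked line.

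Bound a long marked line by $C/F$ and delete it. There are two cases.

- If it was covered once, the two remaining pieces are joined by one chord. Their relative translation gives $\int W\le Av$. The pieces are laces with $k-1$ chords in all, each with an end line bounded by $H_0*H$. The total is $(Cv/F)(C\varepsilon)^{k-1}$.
- If it was covered twice, there remain two such laces with $k-2$ chords in all. They are joined by two paths, each made of a chord and a line. Their relative translation is bounded by the third estimate in (11). The total is $(Cv/F)(C\varepsilon)^{k-2}$.

In both cases a piece without chords is a single point. The factors $k^2$ are absorbed in $C^{k-1}$.

**Proof of (ii).** There are finitely many types of skeleton with $k$ chords. If all lines are short, one chord gives the factor $\|W*D\|_\infty\le C\eta$, which suffices.

Otherwise call a maximal run of endpoints joined by short lines a *cluster*. Call a maximal set of clusters connected by chords a *node*. By (P), each node has at least two clusters.

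Form the multigraph whose vertices are the $p$ nodes and whose edges are the long lines. Add one edge from the end of the chain to its start. The chain is now a closed circuit, so every cut has a positive even number of edges. A cut with two edges would violate (P). Hence every partition of the nodes into $m\ge2$ classes is crossed by at least $2m$ edges.

Delete the added edge and, if it is long, the marked line. At least $2(m-1)$ crossing edges remain. By the theorem of Tutte and Nash-Williams [16], this condition guarantees two edge-disjoint spanning trees.

Fix the internal coordinates of the nodes and integrate over their relative translations. Apply the Cauchy–Schwarz inequality to the two trees, and bound the other long lines by their suprema. The result is at most $C_kF^{-p}$.

Now integrate the internal coordinates of a node. A spanning tree of chords between its clusters gives at most $C_kv$. If the node has more than one chord, the bound improves to $C_kv\eta$:

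- With three or more clusters there are two factors $v$.
- With two clusters, fix the vector of a chord joining them. The vector of any other chord still depends on a bond of a short line, and integrating this bond gives $\|W*D\|_\infty$.

A non-generic skeleton has such a node, so it contributes at most $C_k\eta u^p\le C_k\eta$.

For a generic skeleton $p=k$, and the two trees use all the unmarked lines. With arbitrary functions $f_\ell$ on the lines and fixed chord vectors, the argument reads

$$
\int\prod_{\ell'}|f_{\ell'}|\le\|f_\ell\|_\infty\prod_{\ell'\ne\ell}\|f_{\ell'}\|_2\qquad\text{for each line }\ell. \tag{12}
$$

This gives $(Cv/F)^k$ for each element of $\mathcal C_k$. ∎

## 3. An exact formula for the extension

### 3.1 A bound on the propagator up to its pole

Let $z_F=e^{-\lambda(F)}$, the radius of convergence of $\langle G\rangle=\sum z^nZ_n(F)$. We use the continuity argument customary in lace expansions [15]. As in [17], the comparison is made in position space. Here (5) allows it to reach the exact decay rate.

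**Lemma 3.** *There is an $M$ such that, for small $u_0$, (9) holds for all $z\le z_F$. At $z=z_F$,*

$$
\langle J\rangle=1,\qquad z\phi(F)=1+O(\eta),\qquad G*\mathcal EJ=Y_F. \tag{13}
$$

*Proof.* Let $\nu$ be $\delta$ plus Lebesgue measure on the ball of radius 3. The density of $D^{*2}$ is $\mathbf 1_{|x|\le2}/8\pi|x|$, and $\mathcal ED=\kappa_1\ge(1-|x|)_+/4\pi|x|$. Hence $D^{*2}\le\nu*\mathcal ED$. Choose $M$ such that $M\ge8\langle\nu\rangle$ for all $F\le2A$.

For $z<z_F$, let $M(z)$ be the least constant with $G_{\ge2}\le M(z)Y_F$. Since $G_{\ge2}\le z^2D^{*2}*G$, equation (5) gives $M(z)\le Cz^2\langle G\rangle<\infty$. The function $M(z)$ is convex, so it is continuous on $[0,z_F)$, with $M(0)=0$.

Suppose that $z<\min(2,z_F)$ and $M(z)\le M$. By Lemma 2, the series (7) converges, with $\|\Pi\|\le C\eta$ and $\|\mathcal E\Pi\|\le C\varepsilon$. Also $\langle G\rangle(1-\langle J\rangle)=1$, so $\langle J\rangle<1$. Convolving (7) with $Y_F$ and using (5), we get

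$$
G*\mathcal EJ=Y_F-(1-\langle J\rangle)\,G*Y_F\le Y_F. \tag{14}
$$

By (5) again, $|\mathcal E\Pi|\le\|\Pi\|Y_F$ and $Y_F*|\mathcal E\Pi|\le\|\mathcal E\Pi\|Y_F$. Thus

$$G*|\mathcal E\Pi|\le(\delta+2D+MY_F)*|\mathcal E\Pi|\le C\varepsilon Y_F\le Y_F.$$

Together with (14), this gives $zG*\mathcal ED\le2Y_F$. Therefore

$$
G_{\ge2}\le z^2\,\nu*\mathcal ED*G\le4\langle\nu\rangle Y_F\le\tfrac12MY_F.
$$

By continuity, $M(z)\le M/2$ for all $z<\min(2,z_F)$. The inequality $1>\langle J\rangle\ge z-C\eta$ then shows that $z_F<2$. Monotone convergence extends (9) to $z_F$.

Finally $Z_n\ge z_F^{-n}$, so $\langle G\rangle\to\infty$ as $z\uparrow z_F$. This proves $\langle J\rangle=1$ at $z_F$, and the rest of (13) follows from (7) and (14). ∎

### 3.2 The extension and the finite length correction

**Proposition 4.** *The free energy is differentiable. With all measures taken at $z=z_F$,*

$$
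\zeta(F)=\frac{z\phi'(F)+2F\langle\mathcal E\Pi\rangle}{\langle\dot J\rangle}=\mathcal L(F)\,\big(1+O(u+v^{2/3})\big). \tag{15}
$$

*Moreover, $0\le\ln Z_N(F)-N\lambda(F)\le4$ for every $N$.*

*Proof.* Choose $F'<F$ close to $F$, with $(1+\theta)F'>F$. By Lemmas 2 and 3 at the force $F'$, the function $f(z,q)=\int\phi(q|x|)J_z(dx)$ is $C^1$ for $z\le z_{F'}$ and $q<(1+\theta)F'$. For $q$ near $F$ we have $z_q\le z_{F'}$ and $f(z_q,q)=1$. Also $\langle\dot J\rangle=1+O(\varepsilon)$. Implicit differentiation and (6) give (15).

Since $1-t^n\le n(1-t)$, Lemma 2 gives $1-\langle J_z\rangle\ge\frac12(1-z/z_F)$. Put $a_n=z_F^nZ_n\ge1$ and take $z/z_F=N/(N+1)$. Then $\sum_{n\le N}a_n\le2e(N+1)$.

Following an argument of Hutchcroft [18], submultiplicativity gives $a_N^{1/2}\le\frac12(a_n+a_{N-n})$. Averaging over $n$ yields $a_N\le4e^2$. ∎

## 4. The thin chain limit

We first take $N=\infty$. If $u_*=0$, the theorem follows from (15). Assume therefore that $u_*>0$, so that $F\to0$, and put

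$$\gamma=\lim 36v/F=8\pi u_*.$$

All measures are evaluated at $z=z_F$, which tends to 1.

### 4.1 Convergence of the propagator

Let $\mu^\#$ be the image of $\mu$ under $x\mapsto Fx$. For rescaled measures, $\|\cdot\|$, $\langle\cdot\rangle$, $\mathcal E$ and $\omega$ are taken with $F=1$, and $Y=Y_1$. Define

$$
g_F=\frac{F^2}6G^\#,\qquad h_F=\frac{F^4}{36}\dot G^\#,\qquad \chi_F=\mathcal E\big(6F^{-2}\Pi^\#\big),\qquad j_F=\dot J^\#.
$$

Lemma 2 gives $\|\chi_F\|+\|j_F-zD^\#\|\le C\varepsilon$. For measures of bounded norm, vague convergence implies convergence against all continuous functions that are $O(e^{|x|})$.

Pass to a subsequence along which $\zeta/\mathcal L\to\Phi$, $\chi_F\to\chi$ and $j_F\to j$ vaguely. Then, by (15),

$$
\|\chi\|+\|j-\delta\|\le Cu_*,\qquad \Phi=\frac{1+\langle\chi\rangle}{\langle j\rangle}.
$$

**Lemma 5.** *In total variation, $g_F\to g:=Y*(\delta+\chi)^{-1}$ and $h_F\to h:=g*g*j$.*

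*Proof.* We have $|G|_1\le CF^{-2}$. By (7),

$$|G-D*G|_1\le1+(|z-1|+|\Pi|_1)\,|G|_1=o(F^{-2}).$$

Hence $|G-D^{*n}*G|_1=o(F^{-2})$ for each fixed $n$.

By the local central limit theorem in $L^1$, translating $D^{*n}$ by a vector of length at most 1 changes it by $o(1)$ in total variation, uniformly as $n\to\infty$. The measure $\mathcal ED$ is supported in the unit ball, and its mass tends to $1/6$. It follows that $|G*\mathcal ED-\frac16G|_1=o(F^{-2})$.

The last identity in (13) now reads $g_F*(\delta+\chi_F)=Y+o(1)$. The Neumann series for $(\delta+\chi_F)^{-1}$ converges uniformly in norm, so these inverses tend vaguely to $(\delta+\chi)^{-1}$. Convolution with $Y\in L^1$ turns this into convergence in $L^1$.

Differentiating (7) gives $h_F=g_F*g_F*j_F$, which proves the second claim. ∎

The short parts of $g_F$ and $h_F$ have vanishing mass. By (10), their long parts have densities $g_F^L\le CY$ and $h_F^L\le Ce^{-|x|}$. Thus $g_F^L\to g$ in $L^2$, and $h_F^L\to h$ boundedly in measure. By (5), $|x|^2g$ is bounded and continuous and vanishes at the origin.

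### 4.2 Convergence of the diagrams

For $S\in\mathcal C_k$, define the Feynman integral $S[g]$ as follows. Put the first endpoint at the origin and a factor $g$ on every line. Integrate the chord vectors against $\rho_*$, and the positions of all chords but the first over $\mathbb R^3$. The result is viewed as a measure in the position of the last endpoint.

Let $S'[g;h]$ be the sum of the same integrals with one line replaced by $h$. For $k=1$ these measures are $g\rho_*$ and $h\rho_*$.

**Lemma 6.** *For each $k$, vaguely,*

$$
6F^{-2}|x|^2\Sigma_k^\#\to\gamma^k|x|^2\sum_{S\in\mathcal C_k}S[g],\qquad \dot\Sigma_k^\#\to\gamma^k\sum_{S\in\mathcal C_k}S'[g;h].
$$

*Proof.* **The case $k\ge2$.** Non-generic skeletons vanish in the limit by Lemma 2. In a generic one, substitute

$$G_{\ge3}(x)=6Fg_F^L(Fx),\qquad \dot G_{\ge3}(x)=36F^{-1}h_F^L(Fx).$$

This produces the prefactor $(36v/F)^k$. Distribute $|x|^2$ among the lines by means of the bounded ratio $|x|^2/\sum|x_\ell|^2$, and integrate against a continuous function of compact support.

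Let the chord vectors converge. The integrand is the product of two spanning trees and one further factor. Each tree converges in $L^2$, because translation is continuous in $L^2$. The further factor contains the marked line. It is bounded and converges locally in measure. Hence the integral converges.

By (12), the integral is bounded uniformly in the chord vectors. We may therefore integrate them against $\rho\to\rho_*$.

**The case $k=1$.** The interactions of monomer 0 with the interior of the line can be removed. Indeed,

$$
0\le B[1,n]\Big(1-\prod_{t<n}(1-U_{0t})\Big)\le\sum_{t<n}U_{0t}\,B[1,t]\,B[t,n].
$$

Multiply by $U_{0n}$ and integrate first $x_n$, then $x_t$. The marked piece gives $C\varepsilon$ and the other gives $C\eta$. Thus $[UG^\circ-\Sigma_1]\le C\eta\varepsilon$.

The rescaled density $g_F^\circ$ of $G^\circ$ is at most $CY$ and tends to $g$ in $L^1$. Since $W$ is monotone, $\rho$ has density at most $C|x|^{-3}$. Splitting at $|x|=r$ gives

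$$\big||x|^2(g_F^\circ-g)\rho\big|_1\le Cr+Cr^{-1}|g_F^\circ-g|_1$$

for every $r>0$. This proves the first limit.

For the second, $\dot G^\circ=zD*(G_{\ge1}+G*G*\dot J)$. The first term contributes $O(\eta)$, since $\|U*D*G\|_\infty\le C\eta$. So does every term containing the short part of one of the two factors $G$. What remains is $(36v/F)\rho$ times the function $zD^\#*g_F^L*g_F^L*j_F$. By the $L^2$ convergence of $g_F^L$, this function tends uniformly to the continuous function $h$. ∎

### 4.3 The self-consistent equations and the proof of the error bound

Write $X=(\chi,j)$ and $X_0=(0,\delta)$, with the maximum of the two norms. Express $g$ and $h$ through $X$ as in Lemma 5, and put

$$
T_k(X)=\sum_{S\in\mathcal C_k}\big(\mathcal E\,S[g],\ S'[g;h]\big).
$$

Take the limit in (8), using Lemma 6 on the left and Lemma 2 on the right. For every $K\ge1$ we obtain

$$
X=X_0+\sum_{k=1}^K(-\gamma)^kT_k(X)+R_K,\qquad \|R_K\|\le(CK\gamma)^{K+1}. \tag{16}
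$$

Consider the complex ball $\|X-X_0\|\le1/2$. There (5) gives $|g|\le2Y$ and $|h|\le6\,Y*Y$. By (6) and (12), and directly for $k=1$, the map $T_k$ is analytic with norm at most $C^kk!$.

For a small constant $c$ and complex $|\gamma|\le c/K$, the sum in (16) therefore has norm at most $1/8$. By Cauchy's estimate, it is a contraction with constant $1/2$ on the ball of radius $1/4$. The equation without $R_K$ thus has a unique solution $X_K(\gamma)$ in that ball, analytic in $\gamma$. For small $u_0$ the limit $X$ lies in the same ball, and so $\|X-X_K\|\le2\|R_K\|$.

Evaluate $(1+\langle\chi\rangle)/\langle j\rangle$ at $X_K$. This function is analytic and bounded by 2 for $|\gamma|\le c/K$. Its Taylor coefficients up to order $K$ do not change when $K$ increases. Expressed in powers of $u_*$, they define $c_k(\rho_*)$.

Cauchy's estimates give $|c_k|\le(Ck)^k$, and they prove (2) when $\gamma\le c/2K$. When $\gamma>c/2K$, (2) follows after enlarging $C$ from this bound on $c_k$ and from $|\Phi|\le2$.

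For finite $N$, put $t=(NF^2)^{-1/2}\to0$. Convexity of $\ln Z_N$ and Proposition 4 give

$$
\zeta((1-t)F)-4tF\le\zeta(F,N)\le\zeta((1+t)F)+4tF.
$$

The forces $(1\pm t)F$ have the same limits $u_*$ and $\rho_*$, and they satisfy the weaker conditions used above. This proves (2) in general. ∎

## 5. Computation of the coefficients and comparison with the Hartree–Fock curve

We drop the stars, and write $r=|x|$ and $Q=Y*Y=e^{-r}/8\pi$.

### 5.1 The first order for a potential of any range

To first order, $\chi=-\gamma\,\mathcal E(Y\rho)$ and $j=\delta-\gamma Q\rho$. By (6),

$$
c_1=\int e^{-r}\big(\phi(r)-\phi'(r)\big)\,d\rho=\int\frac{1-(1+2r)e^{-2r}}{2r^2}\,d\rho,
$$

which is (3). Thus $0<c_1\le1$, with equality only for $\rho=\delta$.

For a Yukawa potential with $Fa\to y>0$, the radial law is $d\rho=y^{-2}re^{-r/y}dr$. Hence

$$
c_1=\frac1{2y^2}\Big[\ln(1+2y)-\frac{2y}{1+2y}\Big].
$$

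### 5.2 The non-planar corrections for a short range potential

Let $\rho=\delta$. The single chord contributes nothing to $\chi$, and contributes $-\gamma h(0)\delta$ to $j$. Put $\tau=1-\gamma h(0)$.

The one element of $\mathcal C_2$ gives $g^3$. The four elements of $\mathcal C_3$ are $(14)(25)(36)$, $(13)(25)(46)$, $(14)(26)(35)$ and $(15)(24)(36)$. Each gives $g\,(g^2*g^2)$.

Put $\Theta=Y(Y^2*Y^2)$, and let $\Theta'$ be the sum of its five versions with one $Y$ replaced by $Q$. Up to $O(\gamma^4)$, equation (16) becomes

$$
\chi=\gamma^2\mathcal E(Y^3)-4\gamma^3\mathcal E\Theta,\qquad j=\tau\big(\delta+3\gamma^2Y^2Q-4\gamma^3\Theta'\big).
$$

To the same accuracy,

$$
\Phi=\tau^{-1}\Big[1+\gamma^2\big(\langle\mathcal EY^3\rangle-3\langle Y^2Q\rangle\big)-4\gamma^3\big(\langle\mathcal E\Theta\rangle-\langle\Theta'\rangle\big)\Big]. \tag{17}
$$

**Two chords.** From $\int_0^\infty e^{-3r}\phi\,dr=\frac12\ln2$ and an integration by parts,

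$$
\gamma^2\langle\mathcal EY^3\rangle=(3\ln2-2)u^2,\qquad 3\gamma^2\langle Y^2Q\rangle=3\ln2\;u^2.
$$

Their difference is $-2u^2$.

**Three chords.** The function $I(m,q)=\int\phi(qr)\,Y_m\,(Y_m^2*Y_m^2)\,d^3x$ is homogeneous of degree $-1$. At $m=q=1$ we have $Q=-\frac12\partial_mY_m$, so (6) gives

$$\langle\mathcal E\Theta\rangle-\langle\Theta'\rangle=\tfrac12(\partial_q+\partial_m)I=-\tfrac12I.$$

With $\psi=\arctan(p/2)$, the Fourier transforms of $Y^2$ and $\phi Y$ are $\psi/4\pi p$ and $(\frac\pi2-\psi)/2p$. Therefore

$$
I=\frac1{64\pi^4}\int_0^{\pi/2}\frac{\psi^2(\frac\pi2-\psi)}{\sin\psi\cos\psi}\,d\psi=\frac1{1024\pi^3}\int_0^\pi\frac{s(\pi-s)}{\sin s}\,ds=\frac{7\zeta_R(3)}{1024\pi^3}.
$$

The second equality uses the symmetry $\psi\mapsto\frac\pi2-\psi$. The third uses the sine series of $s(\pi-s)$. The last term in the bracket of (17) is thus $7\zeta_R(3)u^3$.

**The factor $\tau$.** From $h=g*g*j$,

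$$
h(0)=\frac\tau{8\pi}+\gamma^2\Big(3\int Y^2Q^2-2\int Q\,\mathcal E(Y^3)\Big)+O(\gamma^3).
$$

Here $3\int Y^2Q^2=3/1024\pi^3$, and $\int Q\kappa_r=\big(\phi(r)-(1+r)e^{-r}\big)/32\pi$. Using $\int_0^\infty e^{-3r}(\phi-e^{-r})\,dr/r=1-\ln2$, we get

$$\int Q\,\mathcal E(Y^3)=\frac{\frac34-\ln2}{512\pi^3}.$$

Hence $\tau(1+u)=1-2\ln2\;u^3+O(u^4)$. Substitution in (17) gives

$$
\Phi=(1+u)\Big[1-2u^2+\big(7\zeta_R(3)+2\ln2\big)u^3\Big]+O(u^4).
$$

This proves (4) and completes the proof of the theorem.

### 5.3 Comparison with the Hartree–Fock results

Keeping only $k=1$ in (16) amounts to summing the rainbow diagrams. For $\rho=\delta$ it gives $\chi=0$ and $j=\delta/(1+u)$, so $\Phi=1+u$ exactly. This is the long chain, low force curve $\zeta_{HF}=F/3+3v/2\pi$ of [1], whose coupling constant equals $18v/\pi^2$.

The theorem has three consequences in the thin chain limit with $0<u\le u_0$.

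1. **Non-planar diagrams lower the extension.** For short range potentials,
$$
\zeta-\zeta_{HF}=-\frac{27v^2}{2\pi^2F}\,\big(1+O(u)\big).
$$
The constant excess $3v/2\pi$ of the HF curve is correct to leading order for $F\gg v$. The true excess falls below it by the fraction $2u+O(u^2)$.

2. **The finite range HF equation is correct to first order.** The case $K=1$ of (16) shows that its relative error is $O(u^2)$ for every admissible shape.

3. **The range matters only on the scale $1/F$.** Two potentials with the same $v$, and with ranges small compared with $1/F$, have the same coefficients to all orders. Their reduced extensions differ by at most $2\exp(-1/eCu)$. This includes a hard core compared with a weak, wide wall. When the range is comparable with $1/F$, equation (3) gives the first order reduction of the excess extension.

## Conclusion

For thin chains under a force $F\gtrsim v$, the HF approximation is the first member of a hierarchy that determines the true force–extension curve up to an exponentially small error. The result includes all non-planar diagrams, hard cores and finite ranges, and it has no adjustable parameter.

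Several problems remain open. We have not computed $u_0$, and we have not shown that the limit $\Phi$ is unique beyond the exponentially small error. The theorem does not reach the Pincus regime $F\ll v$ or the regime $NF^2\lesssim1$. It therefore does not decide the behaviour at zero force. Beads as large as the bond, as in the simulations discussed in [1], are not thin and also lie outside its scope.
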